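\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\X{\mathcal X}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Inv{\mathcal G}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Vect{\operatorname{Vec}}

\title{On the number of odd-dimensional modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic formula for the number of modular tensor categories of dimension $p^m$, for a fixed odd prime $p$, and we describe almost all of them. In particular, almost all modular tensor categories of dimension $p^{2n}$ are twisted doubles of the elementary abelian group of order $p^n$. We also give an asymptotic formula for the number of solvable modular tensor categories of odd dimension at most $N$. Almost all of these have dimension equal to the largest power of $3$ not exceeding $N$.
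\end{abstract}

\maketitle

\section{Introduction}

The classification of odd-dimensional modular tensor categories (MTCs) has so far advanced one rank, or one factorization of the dimension, at a time. Bruillard and Rowell treated rank at most $11$ \cite{BR}. Czenky and Plavnik studied ranks $13$ to $23$, and proved that a non-pointed MTC of dimension $p^5$, $p$ odd, is a $\Z_p\times\Z_p$-gauging of a pointed MTC of dimension $p$ \cite{CP}. The classification has since reached rank $25$ \cite{CGP,ABPP,DP}. For Drinfeld centers of pointed fusion categories there are computer enumerations for groups of order less than $32$ \cite{MS}.

These results leave open how many such categories there are, and what a typical one looks like. The growth of the number of MTCs was raised as a problem, in terms of the rank, in \cite{BNRW}. That paper records an observation of Etingof: the twisted doubles of elementary abelian $p$-groups already give superpolynomial growth.

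In this paper we answer both questions when the categories are ordered by dimension. It turns out that Etingof's examples and the gaugings found in \cite{CP} are the first cases of the typical behavior. Let $f(M)$ be the number of equivalence classes of MTCs of Frobenius--Perron dimension $M$, and put
\[
F_n(p)=\frac{p^{(n^3+5n)/6}}{|\GL_n(\F_p)|}.
\]
By \emph{almost all} we mean a proportion tending to $1$.

\begin{theorem}\label{thm:p}
Let $p$ be an odd prime. As $n\to\infty$,
\[
f(p^{2n})\sim F_n(p)\qquad\text{and}\qquad f(p^{2n+1})\sim \frac{p^{n+1}}{p^2-1}\,F_n(p).
\]
Almost all MTCs of dimension $p^{2n}$ are twisted doubles $\mathcal Z(\Vect_V^\omega)$ with $V=\F_p^n$. Almost all MTCs of dimension $p^{2n+1}$ are $V$-gaugings of a pointed MTC of dimension $p$. In both cases almost all have exactly $p^n$ invertible objects.
\end{theorem}

\begin{theorem}\label{thm:odd}
As $N\to\infty$, the number of solvable MTCs of odd dimension at most $N$ is asymptotic to $f\big(3^{\lfloor\log_3N\rfloor}\big)$. Thus almost all of them have dimension $3^{\lfloor\log_3N\rfloor}$ and are as described in Theorem \ref{thm:p}.
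\end{theorem}

Czenky and Plavnik conjecture that every odd-dimensional MTC is solvable \cite{CP}. We do not prove that conjecture, and solvability is a hypothesis in Theorem \ref{thm:odd}. Theorem \ref{thm:p} needs no such hypothesis.

Bruillard and Rowell asked whether odd-dimensional MTCs are group-theoretical. The answer is negative by \cite{JL}. However, integral fusion categories of prime power dimension are group-theoretical \cite{DGNO1}, so by Theorem \ref{thm:odd} the answer is positive for almost all solvable ones. We also obtain bounds in terms of the rank (Corollary \ref{cor:rank}), but we do not determine the growth in that parameter.

For finite groups, the analogous results give only the leading term of the logarithm of the count. There are $p^{2m^3/27+o(m^3)}$ groups of order $p^m$, by Higman and Sims \cite{Hi,Si}, and Pyber extended the upper bound to arbitrary orders \cite{Py1}. To our knowledge there is no asymptotic formula for the number of $p$-groups, and it is still a conjecture that almost all finite groups are $2$-groups; see \cite{BNV}. Theorems \ref{thm:p} and \ref{thm:odd} establish counterparts of both statements for MTCs. The reason one can go further here is that the dominant family is built on abelian groups, and its neighbors can be counted using gauging.

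The proof has two parts. First we show that categories with few invertible objects are rare. This part adapts Sims' idea of working relative to a subgroup with few generators, and it uses Pyber's theorem. The error terms are too large to give an asymptotic formula. We then treat the remaining categories by writing each as a gauging of a small, carefully chosen MTC, which gives a count precise enough to finish.

The paper is organized as follows. Section \ref{sec:prelim} collects facts on gauging and group cohomology. In Section \ref{sec:groups} we count $p$-groups together with a $3$-cocycle. Sections \ref{sec:few} and \ref{sec:many} treat MTCs with few and with many invertible objects. In Section \ref{sec:app} we apply these results to prove the main theorems.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$, and dimension means Frobenius--Perron dimension. A non-degenerate braided fusion category of odd dimension is integral \cite{GN} and has a unique spherical structure, so we count MTCs up to braided equivalence. MTCs of prime power dimension are solvable. Solvability passes to fusion subcategories and to de-equivariantizations \cite{ENO1,ENO2}.

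We write $\Inv(\C)$ for the group of invertible objects of $\C$, $b$ for the bicharacter on it given by the double braiding, and $\Aut(\C)$ for the group of classes of braided autoequivalences. For an odd prime $p$ let
\[
d_p(\C)=\max\{d:\ \C \text{ has a Tannakian subcategory } \Rep(\F_p^d)\}.
\]
For a finite group $G$ we abbreviate $H^k(G)=H^k(G,\mathbb C^\times)$ and $\widehat G=H^1(G)$.

\subsection{Gauging}\label{sub:gauging}
Let $\Rep(G)$ be a Tannakian subcategory of an MTC $\C$. The de-equivariantization of $\C$ is a $G$-crossed braided extension of an MTC $\D$, with $\dim\C=|G|^2\dim\D$, and $\C$ is recovered by equivariantization \cite{DGNO2}. We call $\D$ the \emph{condensation} of $\Rep(G)$, and $\C$ a \emph{$G$-gauging} of $\D$ \cite{CGPW}.

The $G$-crossed braided extensions of $\D$ correspond to pointed maps from $BG$ to a space with homotopy groups $\pi_1=\Aut(\D)$, $\pi_2=\Inv(\D)$ and $\pi_3=\mathbb C^\times$ \cite{ENO3,DN}. We use the following consequences.

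\begin{enumerate}[leftmargin=*,label=(G\arabic*)]
\item\label{G1} An extension determines a homomorphism $\rho:G\to\Aut(\D)$ and an element $c$ of a torsor over $H^2(G,\Inv(\D))$. The group $H^3(G)$ acts transitively on the classes of extensions with given $(\rho,c)$.
\item\label{G2} An extension has at most $|Z^1(G,\Inv(\D))|\cdot|H^2(G)|$ classes of autoequivalences that restrict to the identity of $\D$.
\end{enumerate}

Now let $G$ be abelian. A $G$-stable invertible object $x$ of an extension has a class $\alpha_x\in H^2(G)$, which vanishes exactly when $x$ admits an equivariant structure. We identify $H^2(G)$ with the group of alternating bicharacters of $G$. The following formulas, up to sign conventions, are in \cite{BBCW}.

\begin{enumerate}[leftmargin=*,label=(G\arabic*),start=3]
\item\label{G3} The invertible objects of $\C$ centralizing $\Rep(G)$ form an extension of the group $\{x\in\Inv(\D)^G:\alpha_x=0\}$ by $\widehat G$. Replacing $c$ by $c+t$ changes $\alpha_x$ by $b(t,x)$, for $x\in\Inv(\D)^G$.
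\item\label{G4} If $x$ has degree $g$, twisting by $\omega\in H^3(G)$ changes $\alpha_x$ by $\tau(g,\cdot,\cdot)$, where $\tau$ is the alternation of $\omega$.
\end{enumerate}

\subsection{Solvable MTCs of odd dimension}
Let $\C$ be such a category, and let $\Rep(G)$ be a maximal Tannakian subcategory. Then $G$ is solvable of odd order. By a theorem of Natale \cite{Na} the condensation is pointed, so it is given by a metric group $(A,q)$. By maximality, $A$ has no nonzero $G$-stable isotropic subgroup.

Every submodule of $A$ is therefore non-degenerate and has an orthogonal complement. Hence $A$ is a sum of self-dual simple $G$-modules. Moreover $A^G$ is anisotropic, so its $p$-part has order at most $p^2$. We call $(G,A)$ the \emph{core data} of $\C$. If $G$ has a quotient $\F_p^d$, then $d_p(\C)\ge d$.

\begin{lemma}\label{lem:aut}
If $\C$ is a solvable MTC of odd dimension, then $\log|\Aut(\C)|=O(\log^2\dim\C)$.
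\end{lemma}
\begin{proof}
This is clear if $\C$ is pointed. Otherwise $(\C_{\rm ad})_{\rm pt}$ is non-trivial \cite[Proposition 4.5]{ENO2}. It is symmetric of odd dimension, so it contains a Tannakian subcategory $\Rep(\Z_\ell)$ with $\ell$ prime. Let $\D$ be its condensation.

The stabilizer of a generator of $\Rep(\Z_\ell)$ has index at most $\dim\C$ in $\Aut(\C)$, and its elements come from autoequivalences of the crossed extension. By \ref{G2} we get $|\Aut(\C)|\le(\dim\C)^2|\Aut(\D)|$. The claim follows by induction.
\end{proof}

\subsection{Group cohomology}
Let $P$ be a group of order $p^m$. Put $b_k(P)=\dim H^k(P,\F_p)$ and $\lambda(P)=\log_p|H^3(P)|=\log_p|H_3(P,\Z)|$. Thus $b_1(P)$ is the minimal number of generators of $P$.

Let $P'$ be either a subgroup of index $p$ or a quotient by a central subgroup of order $p$. The Lyndon--Hochschild--Serre (LHS) spectral sequence gives
\begin{equation}\label{eq:rec}
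b_k(P)\le\sum_{i\le k}b_i(P'),\qquad \lambda(P)\le\lambda(P')+b_2(P')+b_1(P')+1.
\end{equation}
For the second inequality we use that $H_k(P',\Z)$ has rank at most $b_k(P')$, and that a positive-degree homology group of $\Z_p$ with coefficients in a finite module of rank $r$ has order at most $p^r$.

In particular $b_2(P)\le m(m+1)/2$, $b_k(P)=O(m^k)$ and $\lambda(P)=O(m^3)$. Also $|H^2(P)|\le p^{m(m-1)/2}$, and $|H^k(P,X)|\le|X|^{b_k(P)}$ for a finite module $X$ of $p$-power order. Restricting to Sylow subgroups, we obtain for every normal subgroup $M$ of a finite group $G$ and $i+j=3$ that
\begin{equation}\label{eq:lhs}
\log|H^i(G/M,H^j(M))|=O\big((1+\log|G/M|)^i(1+\log|M|)^j\big).
\end{equation}

Let $W=\F_p^d$ with $p$ odd. Then $H^*(W,\F_p)=\Lambda(W^*)\otimes S(\beta W^*)$, where $\beta$ is the Bockstein. For $k>0$, the map $H^k(W,\F_p)\to H^k(W)$ is onto with kernel $\ker\beta$. This gives an exact sequence of $\GL(W)$-modules
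\[
0\to S^2W^*\to H^3(W)\to\Lambda^3W^*\to0,
\]
whose last map is the alternation. So $|H^3(W)|=p^{(d^3+5d)/6}$ and $F_d(p)=|H^3(W)|/|\GL(W)|$.

\begin{lemma}\label{lem:fix}
There is $\kappa>0$ such that the following hold for all large $d$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item For $g\in\GL(W)$ put $k(g)=\min_{\mu\in\F_p}\rank(g-\mu)$. Then $(\Lambda^3W^*)^g$ has codimension at least $\kappa\, k(g)d^2$.
\item We have $\sum_{g\ne1}|H^3(W)^g|\le p^{-\kappa d^2/2}|H^3(W)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $e_1,\dots,e_l$, with $l$ maximal, such that the $2l$ vectors $e_i,ge_i$ are independent. Let $L$ be their span. For $v\notin L$ we have $gv\in L+\F_pv$. If $\dim W/L\ge2$, this forces $(g-\mu)W\subseteq L$ for a single scalar $\mu$. In all cases $l\ge k(g)/3$. Discarding some pairs, we may assume that $k(g)/7\le l\le d/6$.

Write $W=L\oplus M$, and put $H=\langle e_1,\dots,e_l\rangle\oplus M$ and $M_1=M\cap gH$. Then $\dim M_1\ge d-3l\ge d/2$. An invariant form $\tau$ satisfies
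\[
\tau(ge_i,x,y)=\tau(e_i,g^{-1}x,g^{-1}y)\qquad(x,y\in M_1),
\]
and the right side depends only on $\tau|_H$. These are $l\binom{\dim M_1}{2}$ independent linear conditions on $\tau$.

(b) A scalar $g\neq1$ has no nonzero fixed vector in at least one of $S^2W^*$ and $\Lambda^3W^*$. For $k\ge1$, there are at most $p^{2kd+1}$ elements with $k(g)=k$. Now sum the bounds from (a), decreasing $\kappa$ if necessary.
\end{proof}

We will apply Burnside's orbit counting lemma through the following remark. Suppose that $g$ acts on a homogeneous space $H^3(W)/K$, compatibly with its action on $H^3(W)$. Then the number of its fixed points is $0$ or $|(H^3(W)/K)^g|$, and
\begin{equation}\label{eq:hom}
|(H^3(W)/K)^g|\le|H^3(W)^g|.
\end{equation}
Indeed, for a cyclic group acting on a finite module, the invariants and the coinvariants have the same order.

\section{Counting $p$-groups with a $3$-cocycle}\label{sec:groups}

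In this section $P$ has order $p^m$, and the implied constants do not depend on $p$.

\begin{lemma}\label{lem:H3}
\leavevmode
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item If $P$ has a subgroup $H$ of order $p^h$ generated by $s$ elements, then
\[\lambda(P)\le(m-h)^3/6+O((s+1)m^2).\]
\item If $d=b_1(P)$, then $\lambda(P)\le\big(m^3-(m-d)^3\big)/6+O(m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every quotient of $H$ has $b_1\le s$. Applying \eqref{eq:rec} along a central series gives $b_2(H)\le(s+1)h$ and $\lambda(H)=O((s+1)h^2)$.

Choose a chain $H=P_0\lhd P_1\lhd\dots\lhd P_{m-h}=P$ with all indices equal to $p$. Then $b_1(P_i)\le s+i$, so \eqref{eq:rec} gives $b_2(P_i)\le i^2/2+O((s+1)m)$. Summing over $i$ gives the bound on $\lambda(P)$.

(b) A quotient of $P$ of order $p^i$ has $b_1\le\min(i,d)$. Using \eqref{eq:rec} twice along a central series, we find that $\lambda(P)\le\sum_{i<m}(m-i)\min(i,d)+O(m^2)$. This is the stated bound.
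\end{proof}

Put $T=2\lceil\sqrt m\,\rceil$ and $L=m^{1/4}$. Start with the trivial subgroup of $P$. As long as it is possible, adjoin at most $T$ elements so as to multiply the order by more than $p^{TL}$. The process ends with a subgroup $H$ that has $s\le m^{3/4}$ generators, and such that
\begin{equation}\label{eq:greedy}
[\langle H,z_1,\dots,z_T\rangle:H]\le p^{TL}\qquad\text{for all }z_1,\dots,z_T\in P.
\end{equation}
Fix one such $H$ for each $P$, and write $|H|=p^{h(P)}$. The next lemma is a form of Sims' bound \cite{Si} that keeps track of this parameter.

\begin{lemma}\label{lem:sims}
The number of groups of order $p^m$ with $h(P)=h$ is at most
\[p^{(m-h)^2h/2+O(m^{11/4})}.\]
\end{lemma}
\begin{proof}
We describe $P$ by a string of digits in base $p$. The group $H$ is built by $h$ central extensions, each with at most $p^{(s+1)h}$ choices. So $H$, with a choice of $s$ generators, takes $O(m^{11/4})$ digits.

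Choose a chain $P_i$ as in the previous proof, and elements $x_i\in P_i\setminus P_{i-1}$. Each element of $P_i$ has a normal form $x_i^{e_i}\cdots x_1^{e_1}y$ with $y\in H$, which takes at most $m$ digits. The group $P_i$ is determined by $P_{i-1}$, by $x_i^p$, and by the conjugates under $x_i$ of the generators of $H$ and of $x_1,\dots,x_{i-1}$. We record all $x_i^p$, and all these conjugates of generators of $H$, in normal form. This takes $O(m^{11/4})$ digits.

It remains to record $x_ix_lx_i^{-1}$ for $l<i$. Divide the indices into blocks of size at most $T/2$, so that there are $O(m)$ pairs of blocks. For each pair, equal blocks allowed, let $K$ be generated by $H$ and the $x_i$ in the two blocks. By \eqref{eq:greedy}, there are at most $TL$ indices $r$ with $K\cap P_r\ne K\cap P_{r-1}$. Record these indices and, for each of them, the normal form of an element $y_r\in(K\cap P_r)\setminus P_{r-1}$. Over all pairs this takes $O(m\cdot TL\cdot m)=O(m^{11/4})$ digits.

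If $l<i$ belong to the given pair of blocks, then $x_ix_lx_i^{-1}\in K\cap P_{i-1}$. It is therefore an ordered product of powers of the $y_r$ with $r<i$, followed by an element of $H$. This expression takes at most $h+TL$ digits, and it can be evaluated once $P_{i-1}$ is known. There are $\binom{m-h}{2}$ pairs $(l,i)$, and the bound follows.
\end{proof}

\begin{pro}\label{pro:pairs}
Summing over isomorphism classes of groups of order $p^m$, we have
\[
\sum_P|H^3(P)|\le p^{m^3/6+O(m^{11/4})}.
\]
For each $\eta>0$ there is $\gamma>0$ such that, for large $m$, the groups with $h(P)\ge\eta m$ or $b_1(P)\le(1-\eta)m$ contribute at most $p^{(1/6-\gamma)m^3}$.
\end{pro}
\begin{proof}
We have $(m-h)^2h/2+(m-h)^3/6\le(m^3-h^3)/6$. By Lemmas \ref{lem:H3}(a) and \ref{lem:sims}, the groups with $h(P)=h$ therefore contribute at most $p^{(m^3-h^3)/6+O(m^{11/4})}$.

Only the groups with $b_1(P)\le(1-\eta)m$ and $h(P)\le\eta^3m/6$ remain to be considered. There are at most $p^{\eta^3m^3/12+O(m^{11/4})}$ of them. By Lemma \ref{lem:H3}(b), each has $\lambda(P)\le(1-\eta^3)m^3/6+O(m^2)$.
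\end{proof}

\section{MTCs with few invertible objects}\label{sec:few}

We first bound the number of choices for the class $c$ in \ref{G1}. Put $\nu_3=4$, and $\nu_p=2$ for $p\ge5$.

\begin{lemma}\label{lem:H2}
Let $G$ be a solvable group of odd order with Sylow $p$-subgroups of order $p^m$, where $p$ is odd. Let $S$ be a non-trivial self-dual simple $\F_pG$-module. Then
\[
\dim H^2(G,S)\le\frac{\dim S}{\nu_p}\cdot\frac{m(m+1)}2.
\]
\end{lemma}
\begin{proof}
Let $K$ be the kernel of the action, and let $K_1/K$ be a minimal normal subgroup of $G/K$. It is an elementary abelian $\ell$-group for an odd prime $\ell\ne p$, and $S^{K_1}=0$.

Over $\overline\F_p$, the module $S$ is a sum of non-trivial characters of $K_1/K$. Their multiplicities are invariant under $\chi\mapsto\chi^p$ and $\chi\mapsto\chi^{-1}$. The subgroup of $\F_\ell^\times$ generated by $p$ and $-1$ has even order. For $p=3$ this order is not $2$, because $3\not\equiv\pm1\pmod\ell$. So every multiplicity is at most $\dim S/\nu_p$, and
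\[
\dim H^j(K_1,S)=\dim\big(H^j(K,\F_p)\otimes S\big)^{K_1/K}\le\frac{\dim S}{\nu_p}\dim H^j(K,\F_p).
\]
Let $p^k$ be the order of a Sylow $p$-subgroup of $K$. The LHS spectral sequence for $K_1\lhd G$ gives
\[
\dim H^2(G,S)\le\dim H^2(K_1,S)+(m-k)\dim H^1(K_1,S).
\]
Finally, $k(k+1)/2+(m-k)k\le m(m+1)/2$.
\end{proof}

We use two further results on finite groups. Pyber \cite{Py1} proved that the number of groups of order $M$ with prescribed Sylow subgroups is $\exp(O(\log^2M))$. The theorem of P\'alfy and Wolf, together with Gasch\"utz's theorem, implies that a solvable group $\Gamma$ with Fitting subgroup $F$ satisfies $|\Gamma|\le|F|^{13/4}$; see \cite[\S3]{MW}.

\begin{pro}\label{pro:few}
Let $\varepsilon>0$. There is $\gamma>0$ such that the following hold for large $n$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item For an odd prime $p$, at most $p^{(1/6-\gamma)n^3}$ MTCs $\C$ of dimension $p^{2n}$ or $p^{2n+1}$ have $d_p(\C)\le(1-\varepsilon)n$.
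\item There are at most $3^{n^3/6+O(n^{11/4})}$ solvable MTCs of odd dimension less than $9^{n+1}$.
\item At most $3^{(1/6-\gamma)n^3}$ of the categories in (b) have $d_3(\C)\le(1-\varepsilon)n$.
\end{enumerate}
\end{pro}
\begin{proof}
(a) In the core data $G$ is a $p$-group, so it acts trivially on the semisimple module $A$. Hence $|A|\le p^2$, and $|G|$ is $p^{n-1}$ or $p^n$. Given $G$, there are $p^{O(n^2)}$ choices for $(A,q)$ and $c$. Since $b_1(G)\le d_p(\C)$, the claim follows from \ref{G1} and Proposition \ref{pro:pairs}.

(b) We count core data and extensions. Write $|G|=\prod p^{m_p}$ and $|A|=\prod p^{a_p}$. There are $3^{O(n)}$ choices for these orders. Given its Sylow subgroups, there are $3^{O(n^2)}$ choices for $G$. There are also $3^{O(n^2)}$ choices for the semisimple module $A$ and the form $q$.

The $p$-part of $H^3(G)$ embeds in $H^3$ of a Sylow $p$-subgroup. By \ref{G1}, Proposition \ref{pro:pairs} and Lemma \ref{lem:H2}, the number of categories with the given orders is at most $3^{E+O(n^{11/4})}$, where
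\[
E=\sum_p\log_3p\,\Big(\frac{m_p^3}6+\frac{a_pm_p^2}{2\nu_p}\Big).
\]
Put $y_p=(m_p+a_p/2)\log_3p$, so that $\sum y_p<n+1$. Since $(\log_35)^2>2$, the term of a prime $p\ge5$ is at most $y_p^3/12$. With $x=m_3$ and $z=n-x\ge0$, we get
\begin{equation}\label{eq:E}
E\le\frac{x^3}6+\frac{x^2z}4+\frac{z^3}{12}+O(n^2)\le\frac{n^3}6-\frac{z^3}{12}+O(n^2).
\end{equation}

(c) We choose $\eta>0$ small in terms of $\varepsilon$, and then $\delta>0$ small in terms of $\eta$. By \eqref{eq:E} we may assume that $z\le\delta n$.

Let $P$ be a Sylow $3$-subgroup of $G$ and $Q$ a Hall $3'$-subgroup. Then $|Q|$ and $|A|$ are $3^{O(\delta)n}$. All the choices in (b), other than $P$ and the $3$-part of the class in $H^3(G)$, therefore contribute a factor $3^{O(\delta)n^3}$. By Proposition \ref{pro:pairs}, we may assume that $h(P)\le\eta n$ and $|\Phi(P)|\le3^{\eta n}$, where $\Phi$ denotes the Frattini subgroup. By Lemma \ref{lem:sims}, only $3^{O(\eta)n^3}$ groups $G$ are left. It now suffices to prove that
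\begin{equation}\label{eq:goal}
|H^3(G)|\le3^{(1/6-\gamma'+O(\eta))n^3},
\end{equation}
with $\gamma'>0$ depending only on $\varepsilon$.

Let $R=O_3(G)$ and $\bar R=R/\Phi(R)$. The Fitting subgroup of $G/R$ is a $3'$-group, so $|G/R|\le|Q|^{13/4}$. Also $\Phi(R)\subseteq\Phi(P)$. Hence $\dim\bar R\ge(1-O(\eta))n$. Apply \eqref{eq:lhs} to $R\lhd G$ and then to $\Phi(R)\lhd R$. Since taking $Q$-invariants is exact on $3$-groups, we obtain
\[
|H^3(G)|\le|H^3(\bar R)^Q|\cdot3^{O(\eta)n^3}.
\]
Suppose that some $g\in Q$ has $\rank(g-1)\ge\varepsilon n/8$ on $\bar R$. As $g$ has odd order, $-1$ is not an eigenvalue, so $k(g)=\rank(g-1)$. Then \eqref{eq:goal} follows from Lemma \ref{lem:fix}(a).

Suppose that there is no such $g$. Averaging the Brauer character of $\bar R$ over $Q$ gives $\dim[\bar R,Q]\le\varepsilon n/4$. Moreover $[R,P]\subseteq\Phi(P)$ and $G=PQ$. Thus the module of coinvariants $\bar R_G=R/R_1$ has dimension at least $(1-\varepsilon/4-O(\eta))n$. It is central in $G/R_1$, so on it the transfer $G/R_1\to P/R_1\Phi(P)$ is induced by $u\mapsto u^{[G:P]}$. The image of the transfer therefore has rank at least $(1-\varepsilon/4-O(\eta))n>(1-\varepsilon)n$. This contradicts $d_3(\C)\le(1-\varepsilon)n$.
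\end{proof}

\section{MTCs with many invertible objects}\label{sec:many}

In this section $p$ is a fixed odd prime, and the implied constants may depend on $p$.

\begin{lemma}\label{lem:small}
Let $\C$ be a solvable MTC of odd dimension less than $p^{2n+2}$, with $d_p(\C)=n-j$ and $j\geq1$. Then $\C$ is a $W$-gauging of a solvable MTC $\D$, where $W=\F_p^w$, in such a way that the following hold.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\dim\D=p^{O(j)}$.
\item There are subgroups $J\subseteq I_0\subseteq\Inv(\D)$ such that $J$ has $p$-rank $n-j-w$, and
\[
J=\{x\in\Inv(\D): b(x,I_0)=1\}.
\]
\item Every $x\in I_0$ is $W$-stable and has $\alpha_x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a maximal pointed Tannakian subcategory $\Rep(V)$ such that the abelian group $V$ has $p$-rank $n-j$. Let $\D_0$ be its condensation and $B=\Inv(\D_0)$. Then $|V|<p^{n+1}$ and $\dim\D_0<p^{2j+2}$.

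For a subgroup $U\subseteq V$ put
\[
E(U)=\{x\in B^U:\alpha_x|_U=0\}.
\]
The group $E(V)$ is anisotropic, since otherwise \ref{G3} would give a larger pointed Tannakian subcategory. As its order is odd, $b$ is non-degenerate on it.

If $E(U)\ne E(V)$, we can make $E(U)$ strictly smaller by adjoining at most two elements to $U$. Indeed, an element $x\notin E(V)$ is either moved by one element of $V$, or $\alpha_x$ is non-trivial on a pair of elements. So there is a subgroup $U_1$ with $O(\log|B|)=O(j)$ generators such that $E(U_1)=E(V)$.

Write $V=V_1\times W_0$, where $W_0$ is an elementary abelian $p$-group and $V_1$ has no direct factor of order $p$. Then $|V_1|\le(|V|/p^{n-j})^2<p^{2j+2}$. Put $U=V_1U_1$. We have $|U|=p^{O(j)}$, $E(U)=E(V)$, and $V=U\times W$ for a subgroup $W\subseteq W_0$.

Let $\D$ be the condensation of $\Rep(V/U)\cong\Rep(W)$ in $\C$. It is the $U$-gauging of $\D_0$ obtained by restricting the extension to $U$, which gives (a).

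Let $J=\widehat U\subseteq\Inv(\D)$, and let $I_0$ be the group of invertible objects of $\D$ that centralize $J$. By \ref{G3}, $I_0/J=E(U)=E(V)$. An object pairing trivially with $I_0$ pairs trivially with $J$, so it lies in $I_0$. It then lies in $J$, by the non-degeneracy of $E(V)$. This proves (b).

Finally, $\widehat V\to\widehat U$ is onto and $E(V)=E(U)$. So every element of $I_0$ comes from an invertible object of $\C$ that centralizes $\Rep(V)$. This proves (c).
\end{proof}

\begin{pro}\label{pro:many}
There is $\varepsilon>0$ such that, for large $n$, the number of solvable MTCs $\C$ of odd dimension less than $p^{2n+2}$ with $(1-\varepsilon)n\le d_p(\C)<n$ is at most $p^{-n^2/5}F_n(p)$.
\end{pro}
\begin{proof}
Fix $j$ with $1\le j\le\varepsilon n$, and put $d=n-j$. By Lemma \ref{lem:small} and Proposition \ref{pro:few}(b), there are $p^{O(j^3)}$ choices for $(\D,I_0,J)$. Fix one, and put $I=\Inv(\D)$ and $u=d-w$. Note that $u=O(j)$, so $w\ge n/2$ if $\varepsilon$ is small.

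Let $\X$ be the set of classes of $W$-crossed extensions of $\D$ that satisfy Lemma \ref{lem:small}(c). The group $\GL(W)$ acts on $\X$, and the category $\C$ depends only on the orbit.

We first count the pairs $(\rho,c)$ that occur in $\X$. By Lemma \ref{lem:aut}, there are at most $|\Aut(\D)|^w=p^{O(nj^2)}$ choices for $\rho$. Fix $\rho$, and suppose that $c$ and $c+t$ both occur, where $t\in H^2(W,I)$. By \ref{G3}, we have $b(t,x)=0$ in $H^2(W)$ for all $x\in I_0$.

The pairing $b$ embeds $I/J$ equivariantly in $\widehat{I_0}$. Thus $W$ acts trivially on $I/J$, as it does on $J$. The condition on $t$ says that its image in $H^2(W,I/J)$ induces the zero map $H_2(W,\Z)\to I/J$. This image therefore lies in $\operatorname{Ext}(W,I/J)$. Hence the number of possibilities for $t$ is at most
\[
|H^2(W,J)|\cdot|I|^w=p^{uw(w+1)/2}\,|I|^w.
\]
So there are at most $p^{uw^2/2+O(nj^2)}$ pairs $(\rho,c)$.

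By \ref{G1} and \eqref{eq:hom}, an element $g\in\GL(W)$ has at most $|H^3(W)^g|$ fixed points over each pair. By Burnside's lemma and Lemma \ref{lem:fix}(b), the number of orbits on $\X$ is at most
\[
2F_w(p)\,p^{uw^2/2+O(nj^2)}\le p^{d^3/6-d^2+O(nj^2)}.
\]
Here we used $w^3/6+uw^2/2\le d^3/6$ and $w^2=d^2-O(nj)$.

Including the choice of $(\D,I_0,J)$, the number of categories with $d_p(\C)=n-j$ is at most
\[
p^{\,n^3/6-n^2-jn^2/2+Cnj^2}
\]
for a constant $C$. Take $\varepsilon\le1/(4C)$ and sum over $j\ge1$. Since $F_n(p)\ge p^{n^3/6-n^2}$, the result follows.
\end{proof}

\section{Application: asymptotic formulas}\label{sec:app}

Let $V=\F_p^n$. By the previous two sections, it remains to count the categories that contain $\Rep(V)$.

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Propositions \ref{pro:few}(a) and \ref{pro:many}, only $o(F_n(p))$ MTCs of dimension $p^{2n}$ or $p^{2n+1}$ have $d_p(\C)<n$. The others are $V$-gaugings of an MTC $\D$, which is either $\Vect$ or one of the two pointed MTCs of dimension $p$. In each case $|\Aut(\D)|\le2$, so $\rho$ is trivial.

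Let $\X$ be the set of classes of $V$-crossed extensions of $\D$. The orbits of $\GL(V)\times\Aut(\D)$ on $\X$ classify the pairs consisting of a gauging $\C$ and its subcategory $\Rep(V)$. Call an extension \emph{generic} if $\Inv(\C)=\widehat V$. In that case the subcategory is determined by $\C$, so different generic orbits give inequivalent categories.

For a fixed $c$, invertible objects of nonzero degree are rare. Indeed, fix $g\ne0$. The component of degree $g$ has at most $p$ invertible objects. As $\omega$ varies, $\tau(g,\cdot,\cdot)$ is uniformly distributed over the alternating forms on $V/\langle g\rangle$. By \ref{G4}, the proportion of $\omega$ for which $\C$ has an invertible object of some nonzero degree is at most
\begin{equation}\label{eq:generic}
p^{\,n+1-\binom{n-1}2}=o(1).
\end{equation}

\medskip
\textbf{Case $\dim\C=p^{2n}$.} Here $\X=H^3(V)$, and the gaugings are the categories $\mathcal Z(\Vect_V^\omega)$. By Lemma \ref{lem:fix}(b) and Burnside's lemma, there are $(1+o(1))F_n(p)$ orbits. By \eqref{eq:generic}, at least $(1-o(1))F_n(p)$ of them are generic. Hence $f(p^{2n})\sim F_n(p)$.

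\medskip
\textbf{Case $\dim\C=p^{2n+1}$.} Now $c\in H^2(V,\F_p)$, with $c=0$ corresponding to the product extension. The Postnikov invariant linking $\pi_2$ and $\pi_3$ in Section \ref{sub:gauging} is the quadratic form of $\D$ \cite{ENO3}. As $p$ is odd, it is a nonzero multiple of the cup square. So $c$ occurs exactly when $c^2$ maps to zero in $H^4(V)$. The extensions over such a $c$ form a torsor over the quotient of $H^3(V)$ by the image of $H^1(V,\F_p)\cup c$.

Write $c=\sigma+\beta\xi$, with $\sigma\in\Lambda^2V^*$ and $\xi\in V^*$. The condition on $c$ is $\beta(c^2)=0$. Separating by polynomial degree, it reads
\[
\beta(\sigma\wedge\sigma)=0\qquad\text{and}\qquad\beta\xi\cdot\beta\sigma=0.
\]
The map $\beta$ is injective on $\Lambda^2V^*$ and on $\Lambda^4V^*$, and multiplication by a nonzero $\beta\xi$ is injective. This leaves three kinds of solutions.
\begin{itemize}[leftmargin=*]
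\item The class $c=0$ gives $|H^3(V)|$ extensions.
\item Each of the $p^n-1$ classes $c=\beta\xi\ne0$ gives $p^{-n}|H^3(V)|$ extensions, because $t\mapsto t\xi\in S^2V^*$ is injective.
\item Each nonzero decomposable class $c=\sigma$ gives $p^{2-n}|H^3(V)|$ extensions, because $V^*\wedge\sigma$ has dimension $n-2$. There are $(p^n-1)(p^{n-1}-1)/(p^2-1)$ such classes.
\end{itemize}
The third kind dominates, and
\[
|\X|\sim\frac{p^{n+1}}{p^2-1}\,|H^3(V)|.
\]
For the third kind, \ref{G3} gives $\alpha_x=b(\sigma,x)\ne0$ for every non-trivial $x\in\Inv(\D)$. Together with \eqref{eq:generic}, this shows that almost all elements of $\X$ are generic.

We now apply Burnside's lemma to $\GL(V)\times\{\pm1\}$. The element $(1,-1)$ fixes only extensions with $c=0$. By \eqref{eq:hom} and Lemma \ref{lem:fix}(b), the elements $(g,\pm1)$ with $g\ne1$ have $o(|\X|)$ fixed points in total. So the number of orbits, and the number of generic orbits, are both asymptotic to $|\X|/(2|\GL(V)|)$. The two choices of $\D$ have different central charges, so they give inequivalent gaugings. Adding their contributions gives the formula.
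\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $n=\lfloor\log_9N\rfloor$ and $V=\F_3^n$. By Propositions \ref{pro:few}(c) and \ref{pro:many}, only $o(F_n(3))$ of the categories have $d_3(\C)<n$. The others are $V$-gaugings of an MTC $\D$ of dimension $1$, $3$, $5$ or $7$, which is pointed.

If $\dim\D$ is $5$ or $7$, then $\rho$ is trivial and $H^2(V,\Inv(\D))=0$. By \ref{G1} and Lemma \ref{lem:fix}(b), there are $O(F_n(3))$ such gaugings.

If $N<3^{2n+1}$, only $\dim\D=1$ is possible, and the total is asymptotic to $f(3^{2n})$. If $N\ge3^{2n+1}$, then $f(3^{2n+1})\sim3^{n+1}F_n(3)/8$ by Theorem \ref{thm:p}, while all other dimensions together contribute $O(F_n(3))$.
\end{proof}

We finish with the bounds in terms of the rank.

\begin{cor}\label{cor:rank}
The number $R(r)$ of solvable odd-dimensional MTCs of rank at most $r$ satisfies
\[
\big(\tfrac16-o(1)\big)(\log_3r)^3\le\log_3R(r)\le r^{3+o(1)}.
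\]
\end{cor}
\begin{proof}
Let $\C$ have rank at most $r$ and core data $(G,A)$. Then $G$ has at most $r$ conjugacy classes, and at most $r$ orbits on $A$. By \cite{Py2}, a finite group with at most $r$ conjugacy classes satisfies $\log|G|\le r^{1+o(1)}$. Also $|A|\le r|G|$. So $\log\dim\C\le r^{1+o(1)}$, and Proposition \ref{pro:few}(b) gives the upper bound.

For $V=\F_3^n$, the rank of $\mathcal Z(\Vect_V^\omega)$ is the sum over $g\in V$ of the orders of the radicals of the forms $\tau(g,\cdot,\cdot)$. The radical of a uniformly random alternating form on $\F_3^{n-1}$ has average order less than $4$. So the average rank over all $\omega$ is less than $13\cdot3^n$. At least half of the classes $\omega$ therefore give rank at most $26\cdot3^n$. By \eqref{eq:generic}, they yield at least $(1/2-o(1))F_n(3)$ inequivalent categories.
\end{proof}

\begin{thebibliography}{DGNO2}

\bibitem[ABPP]{ABPP} M. A. Alekseyev, W. Bruns, S. Palcoux, F. V. Petrov, \emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

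\bibitem[BBCW]{BBCW} M. Barkeshli, P. Bonderson, M. Cheng, Z. Wang, \emph{Symmetry fractionalization, defects, and gauging of topological phases}, Phys. Rev. B 100 (2019), 115147.

\bibitem[BNV]{BNV} S. R. Blackburn, P. M. Neumann, G. Venkataraman, \emph{Enumeration of finite groups}, Cambridge Univ. Press, 2007.

\bibitem[BNRW]{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell, Z. Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).

\bibitem[BR]{BR} P. Bruillard, E. C. Rowell, \emph{Modular categories, integrality and Egyptian fractions}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[CGPW]{CGPW} S. X. Cui, C. Galindo, J. Plavnik, Z. Wang, \emph{On gauging symmetry of modular categories}, Comm. Math. Phys. 348 (2016).

\bibitem[CGP]{CGP} A. Czenky, W. Gvozdjak, J. Plavnik, \emph{Classification of low-rank odd-dimensional modular categories}, arXiv:2305.14542.

\bibitem[CP]{CP} A. Czenky, J. Plavnik, \emph{On odd-dimensional modular tensor categories}, Algebra Number Theory 16 (2022).

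\bibitem[DN]{DN} A. Davydov, D. Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. 27 (2021).

\bibitem[DP]{DP} J. Dong, S. Palcoux, \emph{A new criterion for integral modular categorification}, arXiv:2510.10311.

\bibitem[DGNO1]{DGNO1} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.

\bibitem[DGNO2]{DGNO2} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[ENO3]{ENO3} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

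\bibitem[GN]{GN} S. Gelaki, D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008).

\bibitem[Hi]{Hi} G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) 10 (1960).

\bibitem[JL]{JL} D. Jordan, E. Larson, \emph{On the classification of certain fusion categories}, J. Noncommut. Geom. 3 (2009).

\bibitem[MW]{MW} O. Manz, T. R. Wolf, \emph{Representations of solvable groups}, Cambridge Univ. Press, 1993.

\bibitem[MS]{MS} M. Mignard, P. Schauenburg, \emph{Morita equivalence of pointed fusion categories of small rank}, arXiv:1708.06538.

\bibitem[Na]{Na} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, Internat. J. Math. 29 (2018).

\bibitem[Py1]{Py1} L. Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. 137 (1993).

\bibitem[Py2]{Py2} L. Pyber, \emph{Finite groups have many conjugacy classes}, J. London Math. Soc. (2) 46 (1992).

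\bibitem[Si]{Si} C. C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. (3) 15 (1965).

\end{thebibliography}

\end{document}
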